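# On Cross-Validated Weight Decay in Two-Layer Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove non-asymptotic error bounds for an overparameterized two-layer ReLU network whose weight decay parameter is selected by $K$-fold cross-validation and which is then retrained on the full sample. In every fixed input dimension $d\ge2$, the squared $L^2$ error of this network exceeds that of the best candidate parameter in hindsight by at most a factor $\log^2 n$, plus a small remainder. For example, if the regression function has bounded variation norm, the squared error is $O(n^{-(d+3)/(2d+3)}\log^2n)$, which is minimax optimal up to the logarithm. The same procedure adapts to every Hölder smoothness in $[1/2,(d+3)/2)$. The candidate set extends all the way down to interpolation, the network output is not truncated, and the noise may be heteroscedastic and non-Gaussian. The results give a theoretical basis for tuning weight decay by cross-validation and then retraining.

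**Keywords:** cross-validation, weight decay, neural networks, degrees of freedom, oracle inequalities.

## 1. Introduction

Weight decay has been a standard regularizer for neural networks for more than thirty years [13], and for networks with one hidden ReLU layer its effect is well understood. It acts as an $\ell_1$-type penalty on the neurons [1, 17, 18]. A suitably regularized network, however wide, converges at nearly minimax rates over variation-norm balls and Hölder balls [19, 27]. In these results the amount of regularization is set from the norm or the smoothness of the unknown regression function. Practitioners instead try a grid of values, pick one by cross-validation, and train the network again on all the data. To our knowledge, no error bound is available for the network that this procedure returns. This paper provides one.

We observe an i.i.d. sample $(X_i,Y_i)_{i=1}^n$ from the model
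$$
Y=f_0(X)+\varepsilon,\qquad \mathrm E[\varepsilon\mid X]=0,\qquad X\in[0,1]^d,
$$
where $d\ge2$ is fixed and $f_0$ may depend on $n$. A network $f(x)=\sum_{j=1}^p a_j(w_j'x+b_j)_+$ of width $p\ge n+1$ is trained with weight decay $\lambda>0$ by globally minimizing
$$
\frac1n\sum_{i=1}^n(Y_i-f(X_i))^2+\frac\lambda2\sum_{j=1}^p(a_j^2+|w_j|^2+b_j^2).\tag{1.1}
$$

It is convenient to pass to function space. For a unit vector $v=(w,b)\in\mathbb R^{d+1}$, put $\varphi_v(x)=(w'x+b)_+$. Let $\mathcal F$ be the space of functions $f=\int\varphi_v\,d\mu(v)$ on $[0,1]^d$, where $\mu$ is a finite signed measure. The variation norm $V(f)$ is the smallest total variation of such a $\mu$. Rescaling a neuron reduces its penalty in (1.1) to $\lambda|a_j|\,|(w_j,b_j)|$. By Carathéodory's theorem, $n+1$ neurons can reproduce the values of any $f\in\mathcal F$ at $n$ points with no larger norm. Hence every global minimizer of (1.1) is a solution
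$$
\widehat f(\lambda)\in\arg\min_{f\in\mathcal F}\Big\{\frac1n\sum_{i=1}^n(Y_i-f(X_i))^2+\lambda V(f)\Big\}.\tag{1.2}
$$
We let $\widehat f(0)$ be an interpolant of minimal variation norm. Solutions need not be unique, and our results hold for any measurable choice among them.

Let $\widehat\lambda$ be the value selected by $K$-fold cross-validation from a grid $\Lambda_n$. When $V(f_0)$ is bounded, for instance, Theorem 4.1 gives, with probability tending to one,
$$
\|\widehat f(\widehat\lambda)-f_0\|^2\le C\log^2n\Big(\min_{\lambda\in\Lambda_n}\|\widehat f(\lambda)-f_0\|^2+\frac{\log n}{n}\Big),
$$
where $\|\cdot\|$ is the $L^2$ norm. The bound holds target by target, and it implies adaptive minimax rates up to logarithms. We treat global minimizers only, keep $d$ and $K$ fixed, and do not claim that the logarithmic factors are sharp.

General oracle inequalities for validation control the estimators fitted on the training folds, or their average, and not the retrained estimator; see Györfi et al. [10], Lecué and Mitchell [14], and Hamidi and Bayati [11]. Chatterjee and Jafarov [5] and Chaudhuri and Chatterjee [6] do obtain guarantees for full-sample estimators, but they modify the selection rule and do not consider networks. For the ordinary rule, Homrighausen and McDonald [12] study the Lasso with a restricted range of tuning parameters, and Miolane and Montanari [16] study it under a Gaussian design. Chetverikov and Sørensen [8] describe the difficulty for general $\ell_1$-penalized estimators and propose a different tuning method.

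The closest work is by Chetverikov, Liao and Chernozhukov [7], who obtain nearly optimal rates for the cross-validated Lasso in a sparse linear model. Our proof is built on their idea. Stein's degrees of freedom formula shows that an accurate fit must be sparse, whatever the penalty. The two point inequality then carries accuracy from the folds to the full sample.

Their analysis uses a finite dictionary, a sparse target and well-behaved sparse eigenvalues, and none of these is available here. Neurons form a continuum, nearby neurons are arbitrarily collinear, and $f_0$ need not be a finite network. Moreover, a network can fit the noise with narrow spikes, so a small validation error does not obviously imply a small error at the training points. We rule this out by proving a lower bound on the $L^1$ error of every under-regularized network. We also prove a transfer in the opposite direction, from the full sample to the folds, which lets us compete with the best full-sample fit.

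Section 2 defines the procedure, and Section 3 lists our assumptions. Section 4 contains the main results. Section 5 states two bounds for a given penalty on which they rest. Sections 6 and 7 prove the results of Sections 4 and 5, and Section 8 collects technical lemmas.

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $L^1$ norms under the law of $X$, and $\|\cdot\|_\infty$ for the supremum over the cube. For $A\subset\{1,\dots,n\}$, let $\langle f,g\rangle_A=|A|^{-1}\sum_{i\in A}f(X_i)g(X_i)$, with norm $\|\cdot\|_A$. The same notation applies to vectors such as $\varepsilon=(\varepsilon_i)$, and the subscript $n$ refers to the full sample. We put $X_1^n=(X_1,\dots,X_n)$, $L=\log n$ and $\alpha=(d+3)/(2d)$. The positive constants $c$ and $C$, and those implicit in $\lesssim$, depend only on $d$, $K$ and the constants of Section 3. "With high probability" means with probability at least $1-Cn^{-c}$.

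## 2. Cross-Validation

Fix $K\ge2$ and a partition $I_1,\dots,I_K$ of $\{1,\dots,n\}$, and let $n_k=|I_k|$. Let $\widehat f_{-k}(\lambda)$ be the estimator (1.2) computed from the observations outside $I_k$, with the squared loss averaged over those $n-n_k$ observations. It is a function of those observations only. Cross-validation selects
$$
\widehat\lambda\in\arg\min_{\lambda\in\Lambda_n}\sum_{k=1}^K\sum_{i\in I_k}\big(Y_i-\widehat f_{-k}(\lambda)(X_i)\big)^2 .
$$
Our object of study is the retrained network $\widehat f(\widehat\lambda)$.

## 3. Regularity Conditions

Fix constants $c_1,a\in(0,1)$, $C_1\ge1$ and $q\ge2$. For a number $B=B_n\ge1$, define
$$
\rho=\rho_n=B^{2d/(2d+3)}\,n^{-(d+3)/(2d+3)} .
$$

**Assumption 1** (Covariates). *The density of $X$ on $[0,1]^d$ lies between $c_1$ and $C_1$.*

**Assumption 2** (Noise). *We have $\varepsilon=Q(X,e)$, where $e\sim N(0,1)$ is independent of $X$, and $Q$ is continuously differentiable in $e$ with $c_1\le\partial Q/\partial e\le C_1$.*

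This way of describing the noise is borrowed from [7]. It covers heteroscedastic Gaussian noise as well as skewed and multimodal distributions.

**Assumption 3** (Regression function). *We have $\|f_0\|_\infty\le C_1$, and some $g_0\in\mathcal F$ satisfies $V(g_0)\le B$ and $\|f_0-g_0\|_\infty^2\le C_1\rho$.*

**Assumption 4** (Growth condition). *We have $\rho\le C_1n^{-1/(d+2)}$.*

Assumption 3 is a counterpart of approximate sparsity. Assumptions 3 and 4 hold when $V(f_0)$ is bounded, and also when $f_0$ is Hölder continuous of order at least $1/2$; see Section 6.5. The procedure does not use $B$.

**Assumption 5** (Candidate set). *$\Lambda_n=\{0\}\cup\{a^l: l\in\mathbb Z,\ n^{-q}\le a^l\le n^q\}$.*

Thus the candidates range from interpolation to the zero function, and $|\Lambda_n|\lesssim\log n$.

**Assumption 6** (Dataset partition). *We have $n_k\ge c_1n$ for all $k$.*

## 4. Main Results

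Define the remainder
$$
\nu=\frac{\log n}{n}+\frac{B^2(\log n)^{14d+32}}{n^{1+2/d}} .
$$
For bounded $B$, it is of order $(\log n)/n$. In general,
$$
B^2n^{-1-2/d}=\rho\,(n\rho^{d+3})^{1/d},\tag{4.1}
$$
so Assumption 4 gives $\nu\lesssim\rho$.

**Theorem 4.1** (Oracle Inequalities). *Under Assumptions 1–6, with probability at least $1-Cn^{-c}$,*
$$
\|\widehat f(\widehat\lambda)-f_0\|^2\le C\log n\,\Big(\min_{\lambda\in\Lambda_n}\max_{1\le k\le K}\|\widehat f_{-k}(\lambda)-f_0\|^2+\nu\Big)\tag{4.2}
$$
*and*
$$
\|\widehat f(\widehat\lambda)-f_0\|^2\le C\log^2 n\,\Big(\min_{\lambda\in\Lambda_n}\|\widehat f(\lambda)-f_0\|^2+\nu\Big).\tag{4.3}
$$

**Remark 4.1** (On the proof of Theorem 4.1). Theorem 5.1 below shows that cross-validation rejects very small penalties. For the remaining penalties the variation norm of the fit is controlled, which makes empirical and population errors comparable. Theorem 5.2 then yields, for each fold, a function that does not depend on the noise and nearly minimizes that fold's criterion. The full-sample criterion is an average of the fold criteria, so the average of these functions nearly minimizes it, and (4.2) follows. Jensen's inequality applied to the noise gives the reverse comparison needed for (4.3).

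**Theorem 4.2** (Rate of Convergence). *Under Assumptions 1–6, with probability at least $1-Cn^{-c}$,*
$$
\|\widehat f(\widehat\lambda)-f_0\|^2+\|\widehat f(\widehat\lambda)-f_0\|_n^2\le C\rho\log^2n .
$$

**Corollary 4.1** (Adaptivity). *Under Assumptions 1, 2, 5 and 6, each of the following holds with probability at least $1-Cn^{-c}$.*

*(i) If $V(f_0)\le C_1$, then $\|\widehat f(\widehat\lambda)-f_0\|^2\le Cn^{-(d+3)/(2d+3)}\log^2n$.*

*(ii) If the Hölder norm of $f_0$ of order $\beta\in[1/2,(d+3)/2)$ is at most $C_1$, then $\|\widehat f(\widehat\lambda)-f_0\|^2\le Cn^{-2\beta/(2\beta+d)}\log^2n$. Here the constants may also depend on $\beta$.*

**Remark 4.2** (Near-rate-optimality). The powers of $n$ in the corollary are minimax optimal; see [19] for (i) and [24] for (ii). The networks in [19, 27] attain them, up to logarithms, with regularization chosen from the function class. Here a single data-driven network attains all of them. By (4.3), it also inherits any faster rate that some candidate achieves for the particular $f_0$, up to the factor $\log^2 n$ and the remainder $\nu$.

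The last result describes the size of the selected network. Let $\widehat s(\lambda)$ be the smallest number of neurons in a solution of (1.2).

**Theorem 4.3** (Norm and Sparsity Bounds). *Under Assumptions 1–6, for any $\delta\in(0,1)$, with probability at least $1-\delta-Cn^{-c}$,*
$$
V(\widehat f(\widehat\lambda))\le B(\log n)^{7d+12}\qquad\text{and}\qquad \widehat s(\widehat\lambda)\le Cn\rho(\log n)^4/\delta .
$$

## 5. General Overfitting and Sparsity Bounds

The bounds in this section concern a given penalty, and they apply to the full sample and to each training sample. Put $J_0=\{1,\dots,n\}$ and $J_k=J_0\setminus I_k$ for $k\ge1$. For $k=0,\dots,K$, let $\widehat f_k(\lambda)$ be the fit on $J_k$, let $\Delta_k(\lambda)=\widehat f_k(\lambda)-f_0$, and let $\widehat s_k(\lambda)$ be the smallest number of neurons in a solution on $J_k$. For $z>0$, define
$$
\lambda_z=n^{-\alpha}z^{-3/(2d)},\qquad B_z=z/\lambda_z=n^\alpha z^{\alpha+1/2},\qquad \underline\lambda=\lambda_\rho/L^9 .
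$$
Note that $B_\rho=B$.

The first theorem says that penalties below $\underline\lambda$ produce an error that is visible even in $L^1$, and that this error grows with the norm of the fit. Lower bounds of this kind for the in-sample error are known as noise barriers [2]. We need an out-of-sample version that remains valid at interpolation.

**Theorem 5.1** (Overfitting Bound in $L^1$ Norm). *Let Assumptions 1–4 and 6 hold. There is $\gamma<1+1/d$, depending only on $d$, such that with high probability, for all $k=0,\dots,K$ and all $\lambda\in[0,\underline\lambda]$,*
$$
\|\Delta_k(\lambda)\|_1\ge c\Big(L^2\sqrt\rho+n^{-\gamma}\big(V(\widehat f_k(\lambda))+B\big)\Big).
$$

The second theorem is the network analogue of Theorem 5.2 in [7]. It places no condition on the design or on $f_0$. Let
$$
r_k(\lambda)^2=\mathrm E\big[\|\Delta_k(\lambda)\|_{J_k}^2\mid X_1^n\big].
$$

**Theorem 5.2** (Sparsity Bound via In-Sample Error). *Under Assumptions 2 and 6, for all $k=0,\dots,K$ and $\lambda>0$,*
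$$
\mathrm E\big[\widehat s_k(\lambda)+n|\langle\varepsilon,\Delta_k(\lambda)\rangle_{J_k}|\ \big|\ X_1^n\big]\le C\big(1+nL\,r_k(\lambda)^2\big).
$$

## 6. Proofs for Section 4

In all proofs we take $n$ larger than a suitable constant, which is no loss because $C$ can be increased. Write
$$
F_{k,\lambda}(f)=\|Y-f\|_{J_k}^2+\lambda V(f),\qquad \bar B=BL^{7d+12},\qquad \tau=(L^4/n)^{1+2/d},
$$
so that $\tau\bar B^2\le\nu$. Let $\mathcal A=\{J_0,\dots,J_K,I_1,\dots,I_K\}$. Every set in $\mathcal A$ has at least $c_1n$ elements.

We often use Gaussian concentration [4]. By Assumption 2, if $H$ is a 1-Lipschitz function of the noise vector, then
$$
\mathrm P\big(|H-\mathrm E[H\mid X_1^n]|>t\mid X_1^n\big)\le2\exp(-t^2/(2C_1^2)).\tag{6.1}
$$
In particular, $\max_i|\varepsilon_i|\lesssim\sqrt L$ with probability at least $1-n^{-2}$. Also, for a fixed function $g$ and $A\in\mathcal A$, we have $|\langle\varepsilon,g\rangle_A|\lesssim\|g\|_A\sqrt{L/n}$ outside an event whose probability can be made any fixed negative power of $n$.

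### 6.1. Preliminary Lemmas

**Lemma 6.1.** *There is a constant $C_*$ such that the following holds with probability at least $1-C/n$. For all $k=0,\dots,K$, $z\in\{\rho,\rho L^{7d}\}$ and $\lambda\in[C_*\sqrt L\lambda_z,\,C_*\sqrt L\lambda_z/a]$,*
$$
\|\Delta_k(\lambda)\|^2\lesssim Lz,\qquad V(\widehat f_k(\lambda))\lesssim\sqrt L\,B_z .
$$
*On the same event, $V(\widehat f_k(\lambda))\le\bar B$ for all $k$ and all $\lambda\ge\underline\lambda$.*

*Proof.* Work on the events of Lemmas 7.1 and 8.2. Lemma 7.1 with $N=nz$ shows that, if $C_*$ is large, then for all $g\in\mathcal F$,
$$
|\langle\varepsilon,g\rangle_{J_k}|\le C\sqrt{Lz}\,\|g\|+\tfrac14\lambda V(g).
$$
Let $g$ be the point of the segment from $g_0$ to $\widehat f_k(\lambda)$ with
$$
V(g-g_0)=\min\{V(\widehat f_k(\lambda)-g_0),\,LB_z\}.
$$
By convexity, $F_{k,\lambda}(g)\le F_{k,\lambda}(g_0)$. Since $V(g)\ge V(g-g_0)-B$, this gives
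$$
\|g-f_0\|_{J_k}^2+\tfrac12\lambda V(g-g_0)\le C_1\rho+2\lambda B+C\sqrt{Lz}\,\big(\|g-f_0\|+\sqrt\rho\big).
$$
We have $\lambda B\lesssim\sqrt L\,z$. Identity (4.1), with $B_z$ and $z$ in place of $B$ and $\rho$, and Assumption 4 give $\tau L^2B_z^2\lesssim z$. Lemma 8.2 therefore yields $\|g-f_0\|_{J_k}^2\ge\frac12\|g-f_0\|^2-Cz$. Hence
$$
\|g-f_0\|^2+\lambda V(g-g_0)\lesssim Lz .
$$
In particular, $V(g-g_0)\lesssim\sqrt LB_z$, which is smaller than $LB_z$. So $g=\widehat f_k(\lambda)$, and the first claim follows.

For $z=\rho L^{7d}$, we have $C_*\sqrt L\lambda_z=C_*\lambda_\rho L^{-10}\le\underline\lambda$ and $\sqrt LB_z=BL^{7d+11}$. The second claim follows because $V(\widehat f_k(\lambda))$ is non-increasing in $\lambda$. ∎

Let $\mathcal E$ be the event that $V(\widehat f_k(\lambda))\le\bar B$ for all $k$ and all $\lambda\ge\underline\lambda$. Let $\mathcal D$ be the set of designs $X_1^n$ for which the conclusion of Lemma 8.2 holds and $\mathrm P(\mathcal E\mid X_1^n)\ge3/4$. By Markov's inequality, $\mathrm P(X_1^n\in\mathcal D)\ge1-C/n$. For designs in $\mathcal D$, all $A\in\mathcal A$ and all $g$ with $V(g)\le\bar B$,
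$$
\|g-f_0\|_A^2\le\tfrac32\|g-f_0\|^2+C\nu,\qquad \|g-f_0\|^2\le2\|g-f_0\|_A^2+C\nu .\tag{6.2}
$$

**Lemma 6.2.** *With high probability, $\widehat\lambda>\underline\lambda$, every minimizer of $\|\Delta_0(\lambda)\|$ over $\Lambda_n$ exceeds $\underline\lambda$, and*
$$
\max_{k\ge1}\|\Delta_k(\widehat\lambda)\|^2\lesssim\min_{\lambda\in\Lambda_n}\max_{k\ge1}\|\Delta_k(\lambda)\|^2+\nu\lesssim L\rho .
$$

*Proof.* For $k\ge1$, the fit $\widehat f_k(\lambda)$ is independent of the observations in $I_k$. By (6.1) and the union bound, with high probability,
$$
2|\langle\varepsilon,\Delta_k(\lambda)\rangle_{I_k}|\le\tfrac12\|\Delta_k(\lambda)\|_{I_k}^2+CL/n
$$
for all $k\ge1$ and $\lambda\in\Lambda_n$. Expanding the cross-validation criterion then gives
$$
\max_{k\ge1}\|\Delta_k(\widehat\lambda)\|_{I_k}^2\lesssim\min_{\lambda\in\Lambda_n}\max_{k\ge1}\|\Delta_k(\lambda)\|_{I_k}^2+L/n .\tag{6.3}
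$$
Since $n^{-5/4}\le\lambda_\rho\le\rho$, the grid contains a point $\lambda^\circ\in[C_*\sqrt L\lambda_\rho,C_*\sqrt L\lambda_\rho/a]$. Lemma 6.1 gives $\|\Delta_k(\lambda^\circ)\|^2\lesssim L\rho$ for all $k\ge0$. By (6.2), the right side of (6.3) is $\lesssim L\rho$.

Now let $\lambda\in\Lambda_n$ with $\lambda\le\underline\lambda$, let $k\ge1$, and write $\Delta=\Delta_k(\lambda)$. The mean of $m$ i.i.d. copies of a variable $U\ge0$ falls below $\mathrm EU-t$ with probability at most $\exp(-mt^2/(2\mathrm EU^2))$. This follows from the inequality $e^{-u}\le1-u+u^2/2$ for $u\ge0$. Apply it to $|\Delta(X_i)|$, $i\in I_k$, conditionally on the training sample, and then use Lemma 8.2. With high probability, for all such $k$ and $\lambda$,
$$
\|\Delta\|_1\le\|\Delta\|_{I_k}+C\|\Delta\|\sqrt{L/n}\lesssim\|\Delta\|_{I_k}+\sqrt{\tau L/n}\,\big(V(\widehat f_k(\lambda))+B\big)+\sqrt L/n .
$$
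Here $\sqrt{\tau L/n}=o(n^{-\gamma})$, because $\gamma<1+1/d$. Theorem 5.1 thus gives $\|\Delta\|_{I_k}^2\gtrsim L^4\rho$. This is incompatible with (6.3) at $\lambda=\widehat\lambda$, so $\widehat\lambda>\underline\lambda$.

Theorem 5.1 also gives $\|\Delta_k(\lambda)\|^2\gtrsim L^4\rho$ for all $k\ge0$ and $\lambda\le\underline\lambda$. Comparison with $\lambda^\circ$ shows that both minima in the lemma are attained only above $\underline\lambda$. The displayed bounds now follow from (6.2) and (6.3). ∎

In the next three lemmas we fix a design in $\mathcal D$, and all probabilities and expectations are conditional on it. For $g\in\mathcal F$ and $\eta\in\mathbb R^n$, let
$$
Z_{k,\lambda}(g;\eta)=F_{k,\lambda}(g)-\min_{f\in\mathcal F}F_{k,\lambda}(f),
$$
where the criterion is computed with responses $f_0(X_i)+\eta_i$.

**Lemma 6.3.** *For each $k\ge0$ and $\lambda>\underline\lambda$, there is a non-random $g_k\in\mathcal F$ such that*
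$$
V(g_k)\le\bar B,\qquad\|g_k-f_0\|_n^2\lesssim r_k(\lambda)^2+\nu,\qquad \mathrm EZ_{k,\lambda}(g_k;\varepsilon)\lesssim Lr_k(\lambda)^2+1/n .
$$
*Moreover, outside an event of probability $Cn^{-2}$, on $\mathcal E$ we have*
$$
r_k(\lambda)^2\lesssim\|\Delta_k(\lambda)\|^2+\nu .\tag{6.4}
$$

*Proof.* Let $g$ be the fit on $J_k$ computed from an independent copy $\varepsilon'$ of the noise. Then $g$ has the same law as $\widehat f_k(\lambda)$ and is independent of $\varepsilon$. The squared errors and the penalties therefore cancel in expectation, and
$$
\mathrm EZ_{k,\lambda}(g;\varepsilon)=2\mathrm E\langle\varepsilon,\Delta_k(\lambda)\rangle_{J_k}\lesssim Lr_k(\lambda)^2+1/n
$$
by Theorem 5.2. Each of the following events has probability at most $1/4$:

- $\mathrm E[Z_{k,\lambda}(g;\varepsilon)\mid\varepsilon']$ exceeds four times its mean;
- $\|g-f_0\|_{J_k}^2>4r_k(\lambda)^2$;
- $V(g)>\bar B$.

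Choose a value of $\varepsilon'$ outside all three, call the resulting fit $g_k$, and apply (6.2).

By Lemma 8.3, $\|\Delta_k(\lambda)\|_{J_k}$ is a $Cn^{-1/2}$-Lipschitz function of the noise. So (6.1) gives $r_k(\lambda)^2\lesssim\|\Delta_k(\lambda)\|_{J_k}^2+L/n$ with probability at least $1-Cn^{-2}$. Now (6.4) follows from (6.2). ∎

**Lemma 6.4** (From the folds to the full sample). *Let $\lambda>\underline\lambda$. Outside an event of probability $Cn^{-2}$, on $\mathcal E$ we have*
$$
\|\Delta_0(\lambda)\|^2\lesssim L\Big(\max_{k\ge1}\|\Delta_k(\lambda)\|^2+\nu\Big).
$$

*Proof.* We use the convex combination from [7], applied to the functions of Lemma 6.3. Drop $\lambda$ from the notation. The weights $\omega_k=(n-n_k)/((K-1)n)$, $k\ge1$, sum to one, and $F_0=\sum_k\omega_kF_k$. Put $\bar g=\sum_k\omega_kg_k$ and $r=\max_{k\ge1}r_k$. By Lemma 8.3(i) and the convexity of $V$,
$$
\begin{aligned}
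\|\widehat f_0-\bar g\|_n^2&\le F_0(\bar g)-F_0(\widehat f_0)\\
&\le\sum_k\omega_k\{F_k(\bar g)-F_k(g_k)\}+\sum_k\omega_kZ_k(g_k;\varepsilon)\\
&\le\|\bar g-f_0\|_n^2+2\sum_k\omega_k\langle\varepsilon,g_k-\bar g\rangle_{J_k}+\sum_k\omega_kZ_k(g_k;\varepsilon).
\end{aligned}
$$
The first term is $\lesssim r^2+\nu$ by Lemma 6.3. The functions $g_k-\bar g$ are non-random, so (6.1) gives the same bound for the second term with probability at least $1-Cn^{-2}$. By Lemma 8.3(iii), $Z_k(g_k;\cdot)^{1/2}$ is $Cn^{-1/2}$-Lipschitz. Hence the third term is $\lesssim Lr^2+L/n$ with the same probability.

Thus $\|\Delta_0\|_n^2\lesssim Lr^2+\nu$. Apply (6.2) and (6.4) to finish. ∎

**Lemma 6.5** (From the full sample to the folds). *Let $\lambda>\underline\lambda$, $\lambda'\in[\lambda/c_1,\lambda/(ac_1)]$ and $k\ge1$. Outside an event of probability $Cn^{-2}$, on $\mathcal E$ we have*
$$
\|\Delta_k(\lambda')\|^2\lesssim L\big(\|\Delta_0(\lambda)\|^2+\nu\big).
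$$

*Proof.* Let $g$ be the function given by Lemma 6.3 for the full sample and the penalty $\lambda$, and write $Z=Z_{0,\lambda}(g;\cdot)$. Put
$$
t=\frac{(n-n_k)\lambda'}{n\lambda}\ge1,\qquad \widetilde\varepsilon_i=\frac{\varepsilon_i1\{i\in J_k\}}{t}.
$$
The function $Z$ is convex. By Jensen's inequality, $Z(0)\le\mathrm EZ(\varepsilon)$ and $\mathrm EZ(t\widetilde\varepsilon)\le\mathrm EZ(\varepsilon)$. Hence $\mathrm EZ(\widetilde\varepsilon)\le\mathrm EZ(\varepsilon)$. Lemma 8.3(iii) and (6.1) then give, with probability at least $1-Cn^{-2}$,
$$
Z(\widetilde\varepsilon)\lesssim Lr_0(\lambda)^2+L/n .
$$

Write $\widehat f=\widehat f_k(\lambda')$, $\Delta=\widehat f-f_0$ and $b=\lambda/\lambda'\in[ac_1,c_1]$. For $\theta\in(0,1)$, bound $Z(\widetilde\varepsilon)$ from below by using the competitor $g+\theta(\widehat f-g)$. This gives
$$
Z(\widetilde\varepsilon)\ge\theta b\Big\{2\langle\varepsilon,\widehat f-g\rangle_{J_k}-\lambda'\big(V(\widehat f)-V(g)\big)\Big\}-2\theta^2\|\Delta\|_n^2-2\|g-f_0\|_n^2 .
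$$
Since $F_{k,\lambda'}(\widehat f)\le F_{k,\lambda'}(g)$, the expression in braces is at least $\|\Delta\|_{J_k}^2-\|g-f_0\|_{J_k}^2$. By (6.2), $\|\Delta\|_n^2\le3\|\Delta\|_{J_k}^2+C\nu$ on $\mathcal E$. Taking $\theta=b/12$, we obtain
$$
\|\Delta\|_{J_k}^2\lesssim Z(\widetilde\varepsilon)+\|g-f_0\|_n^2+\nu\lesssim Lr_0(\lambda)^2+\nu .
$$
Apply (6.2) and (6.4) again. ∎

### 6.2. Proof of Theorem 4.1

By the union bound, with high probability the design lies in $\mathcal D$, the event $\mathcal E$ occurs, and Lemmas 6.4 and 6.5 hold simultaneously for all admissible $\lambda,\lambda'\in\Lambda_n$. Lemma 6.2 gives $\widehat\lambda>\underline\lambda$. So Lemma 6.4 applies at $\widehat\lambda$, and together with Lemma 6.2 it yields (4.2).

Next, let $\lambda^*$ be the smallest minimizer of $\|\Delta_0(\lambda)\|$ over $\Lambda_n$. By Lemma 6.2, $\lambda^*>\underline\lambda$. With high probability $\max_i|Y_i|\lesssim\sqrt L$, and then $\widehat f(\lambda)=0$ for all $\lambda\ge n$. Hence $\lambda^*\le n/a$, and the grid contains a point $\lambda'\in[\lambda^*/c_1,\lambda^*/(ac_1)]$. Lemma 6.5 bounds the minimum in (4.2) by $CL(\|\Delta_0(\lambda^*)\|^2+\nu)$. This proves (4.3). ∎

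### 6.3. Proof of Theorem 4.2

Inequality (4.2) and the last bound of Lemma 6.2 give $\|\Delta_0(\widehat\lambda)\|^2\lesssim L^2\rho$. The bound in the empirical norm follows from (6.2). ∎

### 6.4. Proof of Theorem 4.3

The norm bound holds on $\mathcal E\cap\{\widehat\lambda>\underline\lambda\}$. By (6.4) and Theorem 4.2, with high probability $\widehat\lambda$ belongs to the set
$$
\{\lambda\in\Lambda_n:\lambda>0,\ r_0(\lambda)^2\le CL^2\rho\},
$$
which depends only on the design. For each of its $O(L)$ elements, Theorem 5.2 gives $\mathrm E[\widehat s(\lambda)\mid X_1^n]\lesssim n\rho L^3$. Markov's inequality and the union bound complete the proof. ∎

### 6.5. Proof of Corollary 4.1

For (i), take $g_0=f_0$ and $B=C_1$.

For (ii), we use a standard smoothing argument; compare [1, 15, 27]. Extend $f_0$ to a compactly supported function on $\mathbb R^d$ with comparable Hölder norm. Let $\chi$ be an even Schwartz function whose Fourier transform is compactly supported and equals one near the origin, and put $\chi_t=t^{-d}\chi(\cdot/t)$. For $t\le1$, the difference $f_0-f_0*\chi_t$ is $O(t^\beta)$ in both $L^\infty(\mathbb R^d)$ and $L^2(\mathbb R^d)$.

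Take a dyadic $h\asymp n^{-1/(2\beta+d)}$, and let $g_0=f_0*\chi_h$ and $s=(d+3)/2$. The function $f_0*(\chi_{t/2}-\chi_t)$ has frequencies of size $O(1/t)$, so its $H^s$ norm is $O(t^{\beta-s})$. Summing over dyadic $t$ and applying Lemma 8.1(i) gives $V(g_0)\le B:=Ch^{\beta-s}$. For this $B$ we have $\rho\asymp h^{2\beta}$. Thus Assumption 3 holds with a larger constant, and Assumption 4 holds because $\beta\ge1/2$. Theorem 4.2 gives the claim. ∎

## 7. Proofs for Section 5

### 7.1. Preliminary Lemmas

For dyadic $h\le1$, partition $[0,1]^d$ into cells, which are cubes of side $h$. Let $\Pi_h$ be the orthogonal projection in $L^2(dx)$ onto the functions that are affine on each cell. On a cell $\mathcal Q$,
$$
\Pi_hg=\sum_{j=0}^dp_{\mathcal Q,j}\,h^{-d}\int_{\mathcal Q}p_{\mathcal Q,j}\,g\,dx,
$$
where the $p_{\mathcal Q,j}$ are rescaled Legendre polynomials, supported on $\mathcal Q$ and bounded by $\sqrt3$. In particular, $\|\Pi_hg\|_\infty\lesssim\|g\|_\infty$.

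Put $R_v=\varphi_v-\Pi_h\varphi_v$. A neuron is 1-Lipschitz, and it is affine on every cell that its hyperplane misses. Therefore
$$
\|R_v\|_\infty\lesssim h,\qquad\mathrm P(R_v(X)\ne0)\lesssim h,\qquad\|R_v-R_{v'}\|_\infty\lesssim|v-v'|.\tag{7.1}
$$
The same geometric fact underlies the approximation rates in [23].

**Lemma 7.1.** *With probability at least $1-C/n$, for all $k=0,\dots,K$, $N\in[1,n^{3/2}]$ and $g\in\mathcal F$,*
$$
|\langle\varepsilon,g\rangle_{J_k}|\lesssim\Big(\sqrt{\frac{NL}n}+\frac{NL}n\Big)\|g\|_1+\sqrt{\frac Ln}\,N^{-3/(2d)}V(g).
$$

*Proof.* Take a dyadic $h\asymp N^{-1/d}$. There are $O(L)$ such values, and each satisfies $h\gtrsim n^{-3/4}$. Every probability bound below is for a union of polynomially many events, and it holds with probability at least $1-C/n$ when the constants are large enough.

By Bernstein's inequality, every cell contains $O(nh^d+L)$ observations. By (6.1),
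$$
\max_{\mathcal Q,j}|\langle\varepsilon,p_{\mathcal Q,j}\rangle_{J_k}|\lesssim\frac{\sqrt{(nh^d+L)L}}{n}.
$$
Also $|\langle\varepsilon,\Pi_hg\rangle_{J_k}|\lesssim h^{-d}\|g\|_1\max_{\mathcal Q,j}|\langle\varepsilon,p_{\mathcal Q,j}\rangle_{J_k}|$. This gives the first term.

Let $v$ range over an $n^{-3}$-net of the unit sphere of polynomial size. By (7.1) and Bernstein's inequality, each $R_v$ is nonzero at $O(nh)$ observations. So (6.1) gives $|\langle\varepsilon,R_v\rangle_{J_k}|\lesssim h^{3/2}\sqrt{L/n}$. The last bound in (7.1) extends this to all $v$. Since $g-\Pi_hg=\int R_v\,d\mu(v)$, we obtain the second term. ∎

The next two lemmas use a fixed smooth function $\psi:\mathbb R^d\to[0,1]$ that is supported in the unit ball and equals one on the ball of radius $1/2$.

**Lemma 7.2.** *There is a constant $c_0>0$ such that the following holds with high probability. For all $k=0,\dots,K$ and $z\in[\rho,1]$, some $u\in\mathcal F$ satisfies*
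$$
\|u\|_\infty\le1,\qquad V(u)\lesssim(nz)^\alpha,\qquad\langle\varepsilon,u\rangle_{J_k}\ge c_0\sqrt z .
$$

*Proof.* Choose a dyadic $h$ with $N=h^{-d}\in(2^{-d}nz,nz]$. Let $\psi_{\mathcal Q}$ be the copy of $\psi$ of radius $h/2$ centered in the cell $\mathcal Q$. Put
$$
S_{\mathcal Q}=\sum_{i\in J_k}\varepsilon_i\psi_{\mathcal Q}(X_i),\qquad u=\sum_{\mathcal Q}\operatorname{sign}(S_{\mathcal Q})\psi_{\mathcal Q}.
$$
Lemma 8.1(ii) gives $V(u)\lesssim h^{-3/2}\sqrt N=N^\alpha$.

Assumption 2 implies $\mathrm E[\varepsilon^2\mid X]\ge c_1^2$. Since $N\le n$, we have $\mathrm ES_{\mathcal Q}^2\gtrsim n/N$ and $\mathrm ES_{\mathcal Q}^4\lesssim(n/N)^2$. By Hölder's inequality, $S=\sum_{\mathcal Q}|S_{\mathcal Q}|$ has mean $\gtrsim\sqrt{nN}$.

Replacing observation $i$ by an independent copy changes $S$ by at most $|\varepsilon_i|+|\varepsilon_i'|$. The Efron–Stein inequality thus gives $\operatorname{Var}S\lesssim n$. So $\langle\varepsilon,u\rangle_{J_k}=S/|J_k|\gtrsim\sqrt{N/n}$ with probability at least $1-C/N$. Finally, sum the failure probabilities over the dyadic values $N\gtrsim n\rho\ge n^{d/(2d+3)}$. ∎

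**Lemma 7.3.** *Let $\kappa=7/(10d(d+2))$. With high probability, $V(\widehat f_k(\lambda))\le n^{\alpha+\kappa}$ for all $k=0,\dots,K$ and $\lambda\ge0$.*

*Proof.* It suffices to find an interpolant of all the data with this norm. We use bumps with nearest-neighbor radii, as in [21]. Let $t_i$ be the largest dyadic number not exceeding $\min\{1,\frac12\min_{j\ne i}|X_i-X_j|\}$. The balls with centers $X_i$ and radii $t_i$ have disjoint interiors. Hence $g=\sum_iY_i\psi((\cdot-X_i)/t_i)$ interpolates the data.

Let $N_t=\#\{i:t_i=t\}$, so that $\mathrm EN_t\lesssim\min(n,n^2t^d)$. By Lemma 8.1(ii), $V(g)\lesssim S\max_i|Y_i|$, where
$$
S=\sum_{t\ \text{dyadic}}\min\big(t^{-3/2}N_t^{1/2},\,t^{-1}N_t\big).
$$
By Jensen's inequality,
$$
\mathrm ES\lesssim\sum_t\min\big(t^{-3/2}\sqrt n,\ nt^{(d-3)/2},\ n^2t^{d-1}\big).
$$
For $d=2$, the last two entries give $\mathrm ES\lesssim n^{4/3}$, and $4/3<\alpha+\kappa=1.3375$. For $d\ge3$, use the three entries on the ranges $t\ge n^{-1/d}$, $n^{-1}\le t<n^{-1/d}$ and $t<n^{-1}$, respectively. This gives $\mathrm ES\lesssim n^\alpha L$. In both cases, Markov's inequality and $\max_i|Y_i|\lesssim\sqrt L$ finish the proof. ∎

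### 7.2. Proof of Theorem 5.1

Work on the events of Lemmas 7.1–7.3. Fix $k$ and $\lambda\le\underline\lambda$, and write
$$
\widehat f=\widehat f_k(\lambda),\qquad T=V(\widehat f),\qquad W=\langle\varepsilon,\widehat f-g_0\rangle_{J_k}.
$$

**Step 1.** We show that, for suitable constants $c_2$ and $C_2$,
$$
z\in[C_2\rho,1]\ \text{ and }\ \lambda\le c_2\lambda_z\quad\Longrightarrow\quad W\gtrsim z+\lambda T .\tag{7.2}
$$
Take $u$ from Lemma 7.2, and put $t=c_0\sqrt z/2$. Then $V(g_0+tu)\lesssim B_z$. The inequality $F_{k,\lambda}(\widehat f)\le F_{k,\lambda}(g_0+tu)$ gives
$$
\begin{aligned}
2W&\ge\lambda T+2t\langle\varepsilon,u\rangle_{J_k}-2t^2-2C_1\rho-C\lambda B_z\\
&\ge\lambda T+\tfrac12c_0^2z-2C_1\rho-Cc_2z .
\end{aligned}
$$
This proves (7.2) when $c_2$ is small and $C_2$ is large.

**Step 2.** Put $z_0=\rho L^{2d+6}$. Then $\lambda_{z_0}=\lambda_\rho L^{-3-9/d}$, so $\underline\lambda\le c_2\lambda_{z_0}$. Hence either $\lambda=c_2\lambda_z$ for some $z\in[z_0,1]$, or $\lambda\le c_2\lambda_1$.

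In the first case, (7.2) and $\lambda_zB\le z$ give $W\gtrsim z+\lambda_z(T+B)$. Lemma 7.1 with $N=nzL^d$ gives
$$
W\lesssim L^{d+1}\sqrt z\,\|\widehat f-g_0\|_1+L^{-1}\lambda_z(T+B).
$$
The last term can be absorbed into the lower bound. Since $\lambda_z/\sqrt z\ge n^{-\alpha}$, we get
$$
L^{d+1}\|\widehat f-g_0\|_1\gtrsim\sqrt{z_0}+n^{-\alpha}(T+B).
$$

In the second case, (7.2) gives $W\gtrsim1$, and Lemma 7.3 gives $T+B\le2n^{\alpha+\kappa}$. Lemma 7.1 with $N=n^{1+2d\kappa/3}L^d$ yields
$$
W\lesssim L^{d+1}n^{2d\kappa/3}\|\widehat f-g_0\|_1+L^{-1}.
$$
We have $2d\kappa/3=7/(15(d+2))<1/(2(d+2))$, so Assumption 4 implies $n^{-2d\kappa/3}\ge\sqrt{z_0}$. Therefore
$$
L^{d+1}\|\widehat f-g_0\|_1\gtrsim n^{-2d\kappa/3}\gtrsim\sqrt{z_0}+n^{-\gamma_0}(T+B),
$$
where $\gamma_0=\alpha+\kappa(1+2d/3)$.

**Step 3.** The last lower bound holds in both cases, because $\gamma_0>\alpha$. The inequality $\gamma_0<1+1/d$ is equivalent to $7(2d+3)<15(d-1)(d+2)$, which is true for $d\ge2$. Choose any $\gamma\in(\gamma_0,1+1/d)$. The theorem follows, since $\sqrt{z_0}=L^{d+3}\sqrt\rho$ and $\|g_0-f_0\|_1\lesssim\sqrt\rho$. ∎

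### 7.3. Proof of Theorem 5.2

We condition on the design and identify functions with their vectors of values on $J_k$. Let $m=|J_k|$, $\widehat s=\widehat s_k(\lambda)$ and $r=r_k(\lambda)$. Let $\widehat\mu(y)\in\mathbb R^m$ be the fitted vector for the response vector $y$, and put $\Delta=\widehat\mu(Y)-f_0$. By Lemma 8.3(iv), the map $\widehat\mu$ is Lipschitz and monotone.

**Step 1: the divergence is at least $\widehat s$.** For the Lasso, this step is the degrees of freedom formula of [25, 28].

Let $\sum_{j\le\widehat s}a_j\varphi_{v_j}$ be a solution with the fewest neurons, represented so that $\sum_j|a_j|$ equals its variation norm. Here and in the definition of $\widehat s$, neurons are counted in such norm-attaining representations, as they are for solutions of (1.1).

The vectors $\varphi_{v_j}\in\mathbb R^m$ are linearly independent. Otherwise, move the coefficients along a linear relation. The fit does not change, and the penalty is locally linear, hence constant by optimality. Continuing until a coefficient vanishes would give a solution with fewer neurons.

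A network is optimal if and only if $2|(y-\widehat\mu)'\varphi_v|\le m\lambda$ for all $v$, with $2(y-\widehat\mu)'\varphi_{v_j}=m\lambda\operatorname{sign}(a_j)$ at its neurons. Adding the same small combination of the $\varphi_{v_j}$ to both $y$ and the network preserves these conditions. So, wherever the Jacobian of $\widehat\mu$ exists, it acts as the identity on an $\widehat s$-dimensional subspace. Its quadratic form is nonnegative by monotonicity, and hence $\operatorname{div}\widehat\mu\ge\widehat s$.

The diagonal entries of the Jacobian are nonnegative as well. Stein's identity for the Gaussian vector $e$ therefore gives
$$
\mathrm E[e'\Delta]=\sum_i\mathrm E\Big[\frac{\partial Q}{\partial e}(X_i,e_i)\frac{\partial\widehat\mu_i}{\partial y_i}\Big]\ge c_1\mathrm E\,\widehat s .\tag{7.3}
$$

**Step 2: a sparse fit has little correlation with the noise.** This step adapts the projection bounds of [3, 7], using activation patterns as in [20].

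By Sauer's lemma, half-spaces cut out at most $(m+1)^{d+1}$ subsets of the design. Neurons with a given activation pattern lie in a subspace of $\mathbb R^m$ of dimension at most $d+1$. Thus, for each $s\ge0$, there is a non-random family $\mathcal U_s$ of at most $(m+1)^{(d+1)s}$ subspaces with the following properties. Each has dimension at most $(d+1)s+1$, and for every network $f$ with $s$ neurons, one of them contains $f-f_0$.

Let $\xi$ be either $e$ or $\varepsilon$, and let $P_U$ denote orthogonal projection onto $U$. Then $|P_U\xi|$ is a Lipschitz function of $e$ with mean $\lesssim\sqrt{\dim U}$. By Gaussian concentration and the union bound, the variable
$$
\zeta=\max_{s\ge0}\max_{U\in\mathcal U_s}\big(|P_U\xi|-C\sqrt{(s+1)L}\big)_+
$$
satisfies $\mathrm E\zeta^2\lesssim1$ when $C$ is large. Since $|\xi'\Delta|\le(C\sqrt{(\widehat s+1)L}+\zeta)|\Delta|$, the Cauchy–Schwarz inequality gives
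$$
\mathrm E|\xi'\Delta|\lesssim\sqrt{(\mathrm E\widehat s+1)\,nLr^2}.\tag{7.4}
$$
Combining (7.3) with (7.4) for $\xi=e$ yields $\mathrm E\widehat s\lesssim1+nLr^2$. Substituting this into (7.4) for $\xi=\varepsilon$ completes the proof. ∎

## 8. Technical Lemmas

Part (i) of the first lemma is known; see [1, 15, 18]. We include its proof because part (ii) uses the same formula.

**Lemma 8.1.** *(i) For a real Schwartz function $g$ on $\mathbb R^d$, we have $V(g)\lesssim\|g\|_{H^{(d+3)/2}}$.*

*(ii) Let $t\in(0,1]$, and suppose that the balls of radius $t$ around the points $x_j$ have disjoint interiors. Then $g=\sum_ja_j\psi((\cdot-x_j)/t)$ satisfies*
$$
V(g)\lesssim\min\Big\{t^{-3/2}\Big(\sum_ja_j^2\Big)^{1/2},\ t^{-1}\sum_j|a_j|\Big\}.
$$

*Proof.* Write $\widetilde g$ for the Fourier transform of $g$. Fourier inversion in polar coordinates gives
$$
g(x)=\int_{|w|=1}g_w(w'x)\,dw,\qquad g_w(b)=\frac1{2(2\pi)^d}\int_{\mathbb R}\widetilde g(sw)|s|^{d-1}e^{isb}\,ds .
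$$
Let $R=\sqrt d$. For $|y|\le R$, Taylor's formula reads
$$
g_w(y)=g_w(-R)+g_w'(-R)(y+R)_++\int_{-R}^Rg_w''(b)(y-b)_+\,db .
$$
The constant function is a neuron, so
$$
V(g)\lesssim\int_{|w|=1}\Big(|g_w(-R)|+|g_w'(-R)|+\int_{-R}^R|g_w''|\Big)dw .\tag{8.1}
$$
The integrand is $\lesssim\|g_w\|_{H^2(\mathbb R)}$. The Cauchy–Schwarz inequality and Plancherel's theorem give
$$
V(g)^2\lesssim\int|\widetilde g(\xi)|^2|\xi|^{d-1}(1+|\xi|^4)\,d\xi,
$$
which proves (i).

For (ii), disjointness of the supports gives
$$
\|g\|_{H^{(d+3)/2}}^2\le\|g\|_{L^2(\mathbb R^d)}\|g\|_{H^{d+3}}\lesssim t^{-3}\sum_ja_j^2 ,
$$
and the first bound follows from (i).

For a single bump $g=\psi((\cdot-x_0)/t)$, we have $g_w(b)=\psi_w((b-w'x_0)/t)$. The functions $\psi_w$ and $\psi_w'$ are bounded uniformly in $w$. Also,
$$
\int|\psi_w''|\lesssim\big\|(1+|b|)\psi_w''(b)\big\|_{L^2(\mathbb R)}\lesssim1,
$$
because $s\mapsto\widetilde\psi(sw)|s|^{d+1}$ is bounded in $H^1(\mathbb R)$. So (8.1) gives $V(g)\lesssim1/t$. The second bound follows by the triangle inequality. ∎

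The next proof follows the chaining method of Rudelson and Vershynin [22], applied after removing a piecewise affine part.

**Lemma 8.2.** *Under Assumptions 1, 3, 4 and 6, with probability at least $1-C/n$, for all $A\in\mathcal A$ and $g\in\mathcal F$,*
$$
\big|\|g-f_0\|_A^2-\|g-f_0\|^2\big|\le\tfrac12\|g-f_0\|^2+C\tau(V(g)+B)^2+C/n .
$$

*Proof.* Fix $A$ and a small constant $c_3$. Choose a dyadic $h$ such that
$$
D^2:=h^{-d}\in(2^{-d}c_3n/L^4,\ c_3n/L^4].
$$
Let $\mathcal G$ be the class of functions $u=f+w$, where $f\in\mathcal F$, $w$ is a multiple of $g_0-f_0$, and
$$
\|u\|\le1,\qquad V(f)\le D/h,\qquad\|w\|_\infty\le D .
$$
Decompose
$$
u=\Pi_hu+(f-\Pi_hf)+(w-\Pi_hw).
$$
Each of the three terms is bounded by $CD$. For $\eta\in[1/n,CD]$, we cover each term at scale $\eta$ in the maximum norm over the sample.

*First term.* A cell on which $|\Pi_hu|$ exceeds $\eta$ contributes $\gtrsim\eta^2h^d$ to $\int(\Pi_hu)^2dx\lesssim1$. So there are $O(D^2/\eta^2)$ such cells. Each cell, with its $d+1$ coefficients rounded to the required accuracy, is described by $O(L)$ bits.

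*Second term.* This is the expectation of a random function $(D/h)\sigma R_v$ with $\sigma\in\{-1,0,1\}$, and that function is bounded by $CD$ by (7.1). By Hoeffding's inequality, some average of $O(D^2L/\eta^2)$ such functions is within $\eta$ of it at all sample points. This is Maurey's argument. Rounding each $v$ to an $n^{-3}$-net costs $O(L)$ bits per function.

*Third term.* It ranges over a segment of length $O(D)$.

Altogether, the logarithm of the covering number of $\mathcal G$ is $\lesssim D^2L^2/\eta^2$.

Put $U=\sup_{u\in\mathcal G}|\|u\|_A^2-\|u\|^2|$. For $u,u'\in\mathcal G$,
$$
\|u^2-u'^2\|_A\le2\sqrt{1+U}\,\max_{i\in A}|u(X_i)-u'(X_i)| .
$$
Symmetrization and Dudley's chaining bound, stopped at scale $1/n$, give
$$
\mathrm EU\lesssim\Big(\frac1n+\frac{DL^2}{\sqrt n}\Big)\mathrm E\sqrt{1+U}.
$$
Thus $\mathrm EU\le1/8$ if $c_3$ is small. The functions $u^2$ are bounded by $CD^2$ and have variance at most $CD^2$. Talagrand's inequality [4, Theorem 12.5] therefore gives, with probability at least $1-1/n$,
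$$
U\le2\mathrm EU+C\sqrt{D^2L/n}+CD^2L/n\le1/2 .
$$

Finally, for any $g\in\mathcal F$, the function $g-f_0$ lies in $s\mathcal G$, where
$$
s^2=\|g-f_0\|^2+h^{d+2}V(g-g_0)^2+h^d\|g_0-f_0\|_\infty^2 .
$$
Since $h^{d+2}\lesssim\tau$ and $h^d\rho\lesssim1/n$, the claim follows. ∎

Part (i) of the last lemma is the two point inequality; see [26].

**Lemma 8.3.** *Fix the design, $k$, $\lambda>0$ and $g\in\mathcal F$. Let $F_\eta$ and $\widehat f_\eta$ be the criterion and the fit on $J=J_k$ for the responses $f_0(X_i)+\eta_i$, and put $Z(\eta)=F_\eta(g)-F_\eta(\widehat f_\eta)$. Then:*

*(i) $\|f-\widehat f_\eta\|_J^2\le F_\eta(f)-F_\eta(\widehat f_\eta)$ for all $f\in\mathcal F$;*

*(ii) $Z$ is convex;*

*(iii) $|Z(\eta')^{1/2}-Z(\eta)^{1/2}|\le\|\eta'-\eta\|_J$;*

*(iv) $\|\widehat f_{\eta'}-\widehat f_\eta\|_J^2\le\langle\eta'-\eta,\widehat f_{\eta'}-\widehat f_\eta\rangle_J$.*

*Proof.* For $t\in(0,1)$,
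$$
F_\eta(\widehat f_\eta)\le F_\eta\big(\widehat f_\eta+t(f-\widehat f_\eta)\big)\le(1-t)F_\eta(\widehat f_\eta)+tF_\eta(f)-t(1-t)\|f-\widehat f_\eta\|_J^2 .
$$
Dividing by $t$ and letting $t\to0$ gives (i).

The difference $F_\eta(g)-F_\eta(f)$ is affine in $\eta$, and $Z$ is its supremum over $f$. This gives (ii).

By (i),
$$
\begin{aligned}
Z(\eta')&\le Z(\eta)+\sup_f\big\{2\langle\eta'-\eta,f-g\rangle_J-\|f-\widehat f_\eta\|_J^2\big\}\\
&\le Z(\eta)+2\|\eta'-\eta\|_J\,\|\widehat f_\eta-g\|_J+\|\eta'-\eta\|_J^2 .
\end{aligned}
$$
Since $\|\widehat f_\eta-g\|_J^2\le Z(\eta)$, this proves (iii).

For (iv), apply (i) to each of the two problems, with the other fit as $f$, and add the two inequalities. ∎
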